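\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
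\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\heis}{\mathfrak{heis}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\begin{document}
\title[Euler vectors of lcs Lie algebras]{Euler vectors and the structure of arbitrary locally conformally symplectic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angella, Bazzoni and Parton described exact locally conformally symplectic Lie algebras which satisfy a transversality condition as extensions of contact Lie algebras by a derivation. We remove both hypotheses. In general the contact form is replaced by a twisted stable Hamiltonian structure, and an integer invariant measures how close it is to a contact form. We also reduce every locally conformally symplectic Lie algebra to a unique irreducible one, determine the irreducible ones, and give applications to unimodular Lie algebras and compact quotients.
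\end{abstract}

\maketitle

\section*{Introduction}

Let $\fg$ be a real Lie algebra of dimension $2n$. A \emph{locally conformally symplectic} (\emph{lcs}) structure on $\fg$ is a pair formed by a non-degenerate $\Om\in\Lambda^2\fg^*$ and a closed $\vt\in\fg^*$, the \emph{Lee form}, such that
\[
d_\vt\Om=0,\qquad\text{where } d_\vt=d-\vt\wedge\_\,.
\]
It is \emph{exact} if $\Om=d_\vt\eta$ for some $\eta\in\fg^*$. It is \emph{of the first kind} if $\Om$ is preserved by a vector outside $\ker\vt$, and \emph{of the second kind} otherwise \cite{Vaisman}. The equation $\imath_V\Om=\vt$ defines its \emph{characteristic vector} $V$.

Bazzoni and Marrero \cite[Theorem 5.9]{BM} showed that lcs Lie algebras of the first kind are extensions of contact Lie algebras by a derivation. Angella, Bazzoni and Parton \cite[Theorem 1.4]{ABP} extended this to exact structures $\Om=d_\vt\eta$ such that $\vt(U)\ne0$, where $\eta=-\imath_U\Om$. These correspond to contact Lie algebras with a derivation $D$ such that $D^*\eta=\alpha\eta$ and $\alpha\neq1$. The same paper gives two constructions which reach non-exact structures, one from cosymplectic Lie algebras \cite[Proposition 1.8]{ABP} and one from Lagrangian ideals \cite[Proposition 1.17]{ABP}; the latter is developed further in \cite{AEM}. Origlia \cite{Origlia} described the lcs Lie algebras with a non-degenerate abelian ideal in $\ker\vt$, and the almost abelian ones are treated in \cite{AO}. Each of these results has a hypothesis on $(\fg,\Om,\vt)$, and Example \ref{ex:eight} satisfies none of them.

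The aim of this paper is a structure theorem without hypotheses. The first step is to replace $\ker\vt$, where necessary, by another ideal. We set
\[
\tau(X)=\tr\ad_X,\qquad \mu=\tau+n\vt,\qquad
(\nu,\ve)=\begin{cases}(\mu,1)&\text{if }\mu\ne0,\\ (\vt,0)&\text{if }\mu=0.\end{cases}
\]
The $1$-form $\nu$ is closed. It vanishes only when $\fg$ is unimodular and $\vt=0$; in particular it is non-zero for every lcs structure which is not symplectic.

\begin{definition}
Assume $\nu\neq0$ and define $Z\in\fg$ by $\imath_Z\Om=\nu$. An \emph{Euler vector} is an element $U\in\fg$ such that
\[
[U,Z]=(\ve-\vt(U))Z,
\]
and such that $\vt(U)=1$ if $\ve=0$.
\end{definition}

The corresponding odd-dimensional objects are the following.

\begin{definition}
Let $\fk$ be a Lie algebra of dimension $2n-1$, and put $\delta=d+\frac1n\tau_\fk\wedge\_$, where $\tau_\fk(X)=\tr\ad_X$. A \emph{stable pair} on $\fk$ consists of $\om\in\Lambda^2\fk^*$ and $\eta\in\fk^*$ such that
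\[
\delta\om=0,\qquad \eta\wedge\om^{n-1}\neq0,\qquad \imath_R\delta\eta=0,
\]
where the \emph{Reeb vector} $R$ is given by $\imath_R\om=0$ and $\eta(R)=1$. A \emph{dilation} of the pair consists of a derivation $D$ of $\fk$ and a number $t\in\bR$ such that
\begin{equation}\label{eq:dil}
D^*\om+t\om=\delta\eta,
\end{equation}
normalized in one of two ways:
\[
\text{(I)}\ \ DR=(1-t)R;\qquad\qquad \text{(II)}\ \ DR=-R,\ \ t=1,\ \ \fk\text{ unimodular}.
\]
\end{definition}

On a unimodular Lie algebra a stable pair is a left-invariant stable Hamiltonian structure (see \cite{CV}). Contact and cosymplectic structures are the two extreme examples. Our main result is the following; see Proposition \ref{prop:euler} and Theorem \ref{thm:main}.

\begin{theorem*}
Every lcs Lie algebra, other than a unimodular symplectic one, has an Euler vector. There is a one-to-one correspondence
\[
\left\{\begin{array}{c}\text{lcs Lie algebras }(\fg,\Om,\vt),\\ \dim\fg=2n,\\ \text{with an Euler vector }U\end{array}\right\}
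\leftrightarrow
\left\{\begin{array}{c}\text{Lie algebras }\fk,\ \dim\fk=2n-1,\\ \text{with a stable pair }(\om,\eta)\\ \text{and a dilation }(D,t)\end{array}\right\}
\]
under which $\fk=\ker\nu$ and $\fg=\fk\rtimes_D\bR$. The number $m=\mu(U)$ is an integer between $0$ and $n$, independent of $U$. For $n\geq 2$, the form $\eta$ is contact if and only if $m=n$.
\end{theorem*}

We call $m$ the \emph{type} of the structure. Equation \eqref{eq:dil} alone is a transcription of the lcs condition, as in \cite[Section 1.2]{ABP}. What the theorem adds is that the pair can always be made stable, and that the trace of $D$ is then governed by the integer $m$. In the exact case we obtain (Corollary \ref{cor:exact}):

\begin{theorem*}
Exact lcs Lie algebras with a chosen primitive are in one-to-one correspondence with contact Lie algebras $(\fk,\eta)$ with a derivation $D$ such that $D^*\eta\in\bR\eta$. No further condition is needed on either side.
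\end{theorem*}

One would like to go further, and to split every lcs Lie algebra into an exact subalgebra of dimension $2m$ and a symplectic subalgebra of $\ker\vt$. We prove that $\Om$ is always the sum of two homogeneous pieces of the expected weights (Theorem \ref{thm:weights}). For $m\geq1$ this gives the splitting in the absence of resonances (Corollary \ref{cor:split}). In general the splitting is false (Example \ref{ex:d4}).

An inductive description which holds without exception is given in Section \ref{sec:red}. It adapts the symplectic reduction theory of Baues and Cort\'es \cite{BC}, which goes back to \cite{MR}; see also \cite{ABD}. Theorems \ref{thm:base} and \ref{thm:irr} give:

\begin{theorem*}
Successive reductions by isotropic ideals contained in the kernel of the Lee form lead from any lcs Lie algebra to an irreducible one, which is unique up to isomorphism. An irreducible lcs Lie algebra with $\vt\neq0$ is an orthogonal semidirect product $\fb\ltimes W$, where $\fb$ is $\bR^2$, $\mathfrak{u}_2$ or $\mathfrak{gl}_2(\bR)$ and $W$ is abelian and has no non-zero isotropic submodule.
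\end{theorem*}

In the unimodular case the two descriptions combine as follows (Theorems \ref{thm:unimod} and \ref{thm:nilp}).

\begin{theorem*}
Let $(\fg,\Om,\vt)$ be a unimodular lcs Lie algebra of dimension $2n\geq4$ with $\vt\ne0$. Then $\ker\vt$ has a stable Hamiltonian structure, $1\leq m\leq n$, and there is $Y\in\fg$ such that
\[
\vt(Y)=1,\qquad [Y,V]=\frac{n-m}{m}\,V.
\]
All these values of $m$ occur. Moreover, $\ad_V$ is nilpotent unless $\fg$ is $\mathfrak{u}_2$ or $\mathfrak{gl}_2(\bR)$.
\end{theorem*}

The last assertion contains the unimodular case of a recent theorem of Garrone \cite{Garrone} on Reeb vectors of contact Lie algebras. In Section \ref{sec:compact} we turn to compact quotients. There an invariant lcs structure either deforms to one of the first kind, or has a characteristic flow without periodic orbits. We construct compact non-exact examples of every type $m\geq1$, and also examples with arbitrarily large Levi factor.

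Our method comes from left-symmetric algebras. For $\vt=0$ the operators $A_X$ used below are, up to sign, the right multiplications of the left-symmetric algebra attached to $\Om$. The use of their traces follows Helmstetter \cite{Helm}, and Euler vectors are analogues of Vinberg's principal idempotent \cite{Vinberg}. Our trace form, unlike Vinberg's, may be indefinite and degenerate.

\medskip
\noindent\emph{Notation.} Lie algebras are real and finite-dimensional. Since reduction produces them, we allow $\vt=0$ and $n\leq1$, and we regard $\vt$ as part of the data. For an endomorphism $D$, we write $D^*$ for the derivation of the exterior algebra with $D^*\alpha=\alpha\circ D$ on $1$-forms. The symbol $\perp$ refers to $\Om$. Four-dimensional Lie algebras are named as in \cite{ABP}, and $e^{ij}=e^i\wedge e^j$.

\section{A structure theorem for all lcs Lie algebras}\label{sec:structure}

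In this section we prove a trace identity, deduce from it that Euler vectors exist, and establish the correspondence. We then discuss exact structures and the splitting problem.

\subsection{A trace identity}

Let $(\fg,\Om,\vt)$ be an lcs Lie algebra of dimension $2n$. The operators
\[
\cL_X=d_\vt\imath_X+\imath_Xd_\vt=-\ad_X^*-\vt(X)
\]
define a representation of $\fg$ on $\Lambda^\bullet\fg^*$ which commutes with $d_\vt$. For $X\in\fg$ we define a $2$-form $\Om_X$ and an endomorphism $A_X$ by
\[
\Om_X=-\cL_X\Om=-d_\vt\imath_X\Om,\qquad \Om_X(Y,Y')=\Om(A_XY,Y').
\]
The forms $\Om_X$ are precisely the $d_\vt$-exact $2$-forms. If $\dagger$ denotes the adjoint with respect to $\Om$, then
\begin{equation}\label{eq:A}
A_X=\ad_X+\ad_X^\dagger+\vt(X),\qquad A_X^\dagger=A_X,\qquad \tr A_X=2\mu(X).
\end{equation}
Also $A_V=0$, because $d_\vt\vt=0$. If $\imath_Z\Om$ is closed, then $\ad_X^\dagger Z=0$ for all $X$, and so
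\begin{equation}\label{eq:AZ}
A_XZ=[X,Z]+\vt(X)Z.
\end{equation}

\begin{lemma}\label{lem:trace}
For $X,Y\in\fg$ and $k\geq0$,
\begin{align}
\cL_X\Om_Y&=-\Om_{A_YX},\label{eq:L}\\
A_{A_YX}&=A_XA_Y+[A_Y,\ad_X],\label{eq:AA}\\
\tr(A_XA_Y^k)&=2\mu(A_Y^kX).\label{eq:tr}
\end{align}
\end{lemma}
\begin{proof}
As $d_\vt\Om_Y=0$, we have $\cL_X\Om_Y=d_\vt\imath_X\Om_Y=d_\vt\imath_{A_YX}\Om$, which is \eqref{eq:L}. On the other hand, the form $-\cL_X\Om_Y=\ad_X^*\Om_Y+\vt(X)\Om_Y$ corresponds under $\Om$ to the endomorphism
\[
A_Y\ad_X+\ad_X^\dagger A_Y+\vt(X)A_Y=A_XA_Y+[A_Y,\ad_X].
\]
This gives \eqref{eq:AA}. Since $\tr([A_Y,\ad_X]A_Y^k)=0$, it follows that $\tr(A_XA_Y^{k+1})=\tr(A_{A_YX}A_Y^k)$. Now \eqref{eq:tr} follows by induction on $k$, starting from \eqref{eq:A}.
\end{proof}

\begin{lemma}\label{lem:spec}
Let $Y\in\fg$.
\begin{enumerate}
\item If $\mu\circ A_Y=0$, then $A_Y$ is nilpotent and $\mu(Y)=0$.
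\item If $\mu\circ A_Y=\mu$, then the eigenvalues of $A_Y$ lie in $\{0,1\}$, the number $\mu(Y)$ is an integer, and the eigenvalue $1$ has algebraic multiplicity $2\mu(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda_1,\dots,\lambda_{2n}$ be the complex eigenvalues of $A_Y$, and take $X=Y$ in \eqref{eq:tr}. In case (1) we get $\sum_i\lambda_i^{k+1}=0$ for all $k\geq1$. In case (2) we get $\sum_i\lambda_i^k(\lambda_i-1)=0$ for all $k\geq1$. By the Vandermonde determinant, all $\lambda_i$ vanish in the first case and lie in $\{0,1\}$ in the second. It remains to recall that $\tr A_Y=2\mu(Y)$. The generalized eigenspaces of the self-adjoint operator $A_Y$ are mutually orthogonal, hence symplectic, hence of even dimension.
\end{proof}

\subsection{Euler vectors and the correspondence}

For the rest of this section we assume $\nu\neq0$. By \eqref{eq:AZ} and self-adjointness, the equation which defines Euler vectors is equivalent to
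\begin{equation}\label{eq:euler}
\nu\circ A_U=\ve\nu.
\end{equation}
We put $K=\{X\in\fg\mid\nu\circ A_X=0\}$.

\begin{proposition}\label{prop:euler}
Euler vectors exist. If $U$ is one, then $\nu(U)\neq0$, and $m=\mu(U)$ is an integer in $\{0,\dots,n\}$ which does not depend on $U$. The characteristic polynomial of $A_U$ is $x^{2n-2m}(x-1)^{2m}$. Finally, $m=0$ if and only if $\mu=0$.
\end{proposition}
\begin{proof}
Consider the bilinear form $B(X,Y)=\nu(A_YX)$.

Suppose that $\mu\neq0$. By \eqref{eq:tr}, $B(X,Y)=\frac12\tr(A_XA_Y)$ is symmetric. Its radical is $K$, and $\mu(K)=0$ by Lemma \ref{lem:spec}(1). Hence $\mu=B(\cdot,U)$ for some $U$, which is \eqref{eq:euler}. The solutions form the affine space $U+K$, on which $\mu$ is constant. Lemma \ref{lem:spec}(2) gives the characteristic polynomial. By \eqref{eq:euler}, $1$ is an eigenvalue of $A_U$, so $m\geq1$.

Suppose that $\mu=0$, so that $\nu=\vt$. By Lemma \ref{lem:spec}(1) every $A_Y$ is nilpotent. By \eqref{eq:AZ},
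\[
B(X,Y)=\Om(A_YV,X)=\Om([Y,V],X)+\vt(X)\vt(Y).
\]
This is symmetric, since $\ad_V+\ad_V^\dagger=A_V=0$. If $\vt$ vanished on the radical $K$, we would have $\vt=\vt\circ A_Y$ for some $Y$, contradicting nilpotency. So there is $U\in K$ with $\vt(U)=1$.
\end{proof}

\begin{proposition}\label{prop:forward}
Let $U$ be an Euler vector. Set
\[
\fk=\ker\nu,\quad \om=\Om|_\fk,\quad \eta=-\imath_U\Om,\quad D=\ad_U|_\fk,\quad t=\vt(U).
\]
Then $(\om,\eta|_\fk)$ is a stable pair on the ideal $\fk$, and $(D,t)$ is a dilation. It satisfies {\rm(I)} if $\mu\neq0$ and {\rm(II)} if $\mu=0$.
\end{proposition}
\begin{proof}
Let $u=\nu/\nu(U)$, and extend forms from $\fk$ to $\fg$ so that $\imath_U$ annihilates them. Then $\Om=\om+\eta\wedge u$, so $\eta\wedge\om^{n-1}\neq0$, and the Reeb vector satisfies $\imath_R\Om=u$. Thus $R$ is a multiple of the vector $Z$ in the definition of $U$, and $DR=(\ve-t)R$.

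Since $\fk$ is an ideal, $\tau|_\fk=\tau_\fk$. Since $\mu|_\fk=0$, we obtain $\vt|_\fk=-\frac1n\tau_\fk$. Therefore $d_\vt$ restricts to $\delta$, and $\delta\om=0$. Restricting $\Om_U=d_\vt\eta$ to $\fk$ gives \eqref{eq:dil}. Contracting \eqref{eq:dil} with $R$ gives $\imath_R\delta\eta=\imath_{DR}\om=0$. If $\mu=0$, then $t=1$ and $\tau_\fk=-n\vt|_\fk=0$.
\end{proof}

Conversely, let $(\om,\eta)$ be a stable pair on $\fk$ with a dilation $(D,t)$. Form $\fg=\fk\rtimes_D\bR U$, let $u\in\fg^*$ be the coordinate along $U$, and extend forms as above. Set
\begin{equation}\label{eq:converse}
\Om=\om+\eta\wedge u,\qquad \vt=tu-\tfrac1n\tau_\fk.
\end{equation}

\begin{proposition}\label{prop:backward}
The pair \eqref{eq:converse} is an lcs structure with Euler vector $U$, and $\ker\nu=\fk$.
\end{proposition}
\begin{proof}
We have $\tau_\fk(DX)=\tr[D,\ad_X]=0$, so $\vt$ is closed. The form $\Om$ is non-degenerate and $\imath_U\Om=-\eta$. The restriction of $d_\vt\Om$ to $\fk$ is $\delta\om=0$. The restriction of $\imath_Ud_\vt\Om=\cL_U\Om+d_\vt\eta$ is $-D^*\om-t\om+\delta\eta=0$. Hence $d_\vt\Om=0$.

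By construction $\mu=\mu(U)u$ and $\imath_R\Om=u$. In case (I), \eqref{eq:AZ} gives $A_UR=R$, that is, $u\circ A_U=u$. So $A_U$ is not nilpotent, and $\mu\neq0$ by Lemma \ref{lem:spec}(1). Thus $\ker\nu=\fk$ and \eqref{eq:euler} holds. In case (II) we have $\vt=u$ and $u\circ A_U=0$. Then $\mu\circ A_U=0$, so $\mu(U)=0$ by Lemma \ref{lem:spec}(1). Thus $\mu=0$, $\nu=u$, and again \eqref{eq:euler} holds.
\end{proof}

\begin{theorem}\label{thm:main}
Propositions \ref{prop:forward} and \ref{prop:backward} give a one-to-one correspondence between the isomorphism classes of
\begin{itemize}
\item lcs Lie algebras of dimension $2n$ with an Euler vector;
\item Lie algebras of dimension $2n-1$ with a stable pair and a dilation.
\end{itemize}
Every lcs Lie algebra with $\vt\neq0$ occurs. The Lee form vanishes if and only if $\fk$ is unimodular and $t=0$. If $m$ is the type, then $\tr D=m-nt$, and on $\fk$
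\begin{equation}\label{eq:pencil}
\eta\wedge(\om+s\,\delta\eta)^{n-1}=(1+s)^{\max(m-1,0)}\,\eta\wedge\om^{n-1}\qquad(s\in\bR).
\end{equation}
In particular, for $n\geq2$, the form $\eta$ is contact if and only if $m=n$.
\end{theorem}
\begin{proof}
The proof of Proposition \ref{prop:forward} shows that $(\Om,\vt)$ is recovered by \eqref{eq:converse}, so the two constructions are inverse to each other. Euler vectors exist by Proposition \ref{prop:euler}, and $m=\mu(U)=\tr D+nt$.

The operator $A_U$ preserves the flag $\bR R\subset\fk\subset\fg$ and acts by $\ve$ on $\bR R$ and on $\fg/\fk$. On the symplectic space $(\fk/\bR R,\om)$ it induces the operator $\bar A$ given by $\delta\eta=\om(\bar A\,\cdot,\cdot)$. By Proposition \ref{prop:euler}, $\det(1+s\bar A)=(1+s)^{2\max(m-1,0)}$. The ratio of the left side of \eqref{eq:pencil} to $\eta\wedge\om^{n-1}$ is a polynomial in $s$ whose square is this determinant and whose value at $0$ is $1$. This proves \eqref{eq:pencil}. The coefficient of $s^{n-1}$ on its left side is $\eta\wedge(\delta\eta)^{n-1}=\eta\wedge(d\eta)^{n-1}$, whence the last claim.
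\end{proof}

Type $0$ is the lcs counterpart of the unimodular symplectic case, and Chu's solvability theorem \cite{Chu} extends to it.

\begin{proposition}
An lcs Lie algebra of type $0$ is solvable.
\end{proposition}
\begin{proof}
Let $\fs$ be a Levi subalgebra. It acts through $\cL$ on the $d_\vt$-closed $2$-forms, and trivially modulo the exact ones. By complete reducibility some form $\Om'=\Om+\Om_Y$ is $\fs$-invariant. It is non-degenerate because $A_Y$ is nilpotent. For $X,X'\in\fs$ we have $d_\vt\imath_X\Om'=\cL_X\Om'=0$, and therefore
\[
\imath_{[X',X]}\Om'=\cL_{X'}\imath_X\Om'=-\Om'(X,X')\,\vt.
\]
Hence $\fs=[\fs,\fs]$ has dimension at most $1$, and $\fs=0$.
\end{proof}

\begin{example}\label{ex:types}
Let $1\leq m\leq n$. Write the Heisenberg algebra as $\heis_{2m-1}=E\oplus\bR R$, with $R$ central and $\heis_1=\bR R$, and let $\eta$ be the coordinate along $R$. On $\fk=\heis_{2m-1}\oplus\bR^{2(n-m)}$ take $\om=d\eta+\sigma$, where $\sigma$ is symplectic on the second summand. For $t\in\bR$ let $D$ act by $\frac{1-t}2$ on $E$, by $1-t$ on $R$, and by $-\frac t2$ on $\bR^{2(n-m)}$. This is a dilation with $\tr D=m-nt$, so the type is $m$. For $t=m/n$ the Lie algebra $\fg$ is unimodular.
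\end{example}

\begin{example}\label{ex:eight}
Let $\fk=\heis_7=\bC^3\oplus\bR R$, with coordinates $z_j=x_j+iy_j$ and
\[
d\eta=\operatorname{Re}(z_1\wedge\bar z_3)+x_2\wedge y_2,\qquad \om=d\eta+x_1\wedge y_1 .
\]
Let $D=\operatorname{diag}(-\frac12+i,\,i,\,\frac12+i)$ on $\bC^3$, $DR=0$ and $t=1$. Then \eqref{eq:dil} holds. We obtain a unimodular lcs Lie algebra of dimension $8$, with $\ker\vt=\fk$ and $V=R$, to which none of the results recalled in the Introduction applies:
\begin{itemize}
\item it is not exact, because $\om\notin\bR\,d\eta$;
\item it is not almost abelian, and it does not come from a cosymplectic structure on $\ker\vt$, because $\fk=[\fg,\fg]$ and $V\in[\fk,\fk]$;
\item it has no Lagrangian ideal in $\fk$, because such an ideal would give a $3$-dimensional $D$-invariant subspace of $\fk/\bR R$;
\item it has no non-zero non-degenerate ideal in $\fk$, because every non-zero ideal of $\fk$ contains $V$.
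\end{itemize}
\end{example}

\subsection{Exact structures}

\begin{corollary}\label{cor:exact}
There is a one-to-one correspondence
\[
\left\{\begin{array}{c}\text{exact lcs Lie algebras}\\ (\fg,\Om=d_\vt\eta,\vt),\ \dim\fg=2n,\\ \text{with a chosen primitive }\eta\end{array}\right\}
\leftrightarrow
\left\{\begin{array}{c}\text{contact Lie algebras }(\fk,\eta),\\ \dim\fk=2n-1,\text{ with a derivation}\\ D\text{ such that }D^*\eta=\alpha\eta,\ \alpha\in\bR\end{array}\right\}.
\]
In one direction $\fk=\ker\mu$ and $D=\ad_U$, where $\eta=-\imath_U\Om$. In the other $\fg=\fk\rtimes_D\bR$ and $\vt=(1-\alpha)u-\frac1n\tau_\fk$.
\end{corollary}
\begin{proof}
The form $\eta=-\imath_U\Om$ is a primitive of $\Om$ if and only if $A_U=1$. In that case $\mu(U)=n$ and $U$ is an Euler vector. Under Theorem \ref{thm:main}, the equality $\Om=d_\vt\eta$ means that
\[
\om=\delta\eta\qquad\text{and}\qquad D^*\eta=(1-t)\eta,
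\]
as one sees by restricting it to $\fk$ and by contracting it with $U$. In particular $\eta$ is contact. Conversely, given $(\fk,\eta,D)$, put $\om=\delta\eta$ and $t=1-\alpha$. Then $(\om,\eta)$ is a stable pair. Since $D^*$ commutes with $\delta$, we have $D^*\om=\alpha\om$, which gives \eqref{eq:dil} and $DR=\alpha R$. So $(D,t)$ is a dilation satisfying (I).
\end{proof}

The hypothesis $\vt(U)\neq0$ of \cite[Theorem 1.4]{ABP} reads $\alpha\neq1$ here. If $\vt\neq0$ and $\ker\vt$ is unimodular, then $\ker\mu=\ker\vt$ and the two descriptions agree.

\begin{example}
Take $\mathfrak r_2'$, with $de^1=de^2=0$, $de^3=-e^{13}+e^{24}$ and $de^4=-e^{14}-e^{23}$. Let $\vt=e^2$ and $\eta=e^4-e^3$. By \cite[Example 1.7]{ABP}, $U=e_1$, $\vt(U)=0$, and $\ker\vt$ has no contact form. In fact $\Om|_{\ker\vt}$ is not even part of a stable Hamiltonian structure, since $[e_1,V]=V$. On the other hand $\mu=2e^1+2e^2$, and $\eta$ is a contact form on $\ker\mu=\la e_1-e_2,e_3,e_4\ra$, with $D^*\eta=\eta$. Thus the change of ideal cannot be avoided.
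\end{example}

\subsection{The splitting problem}

The constructions of \cite{ABP} from contact and from cosymplectic Lie algebras correspond to the eigenvalues $1$ and $0$ of $-\cL_U$. We show that no other eigenvalue is needed.

\begin{theorem}\label{thm:weights}
The Euler vector $U$ can be chosen so that $\Om=\sigma_0+\sigma_1$, where $\sigma_j$ lies in the generalized eigenspace of $-\cL_U$ for the eigenvalue $j$, and $\sigma_1=0$ if $m=0$. Then $\sigma_0$ is $d_\vt$-closed, $\sigma_1$ is $d_\vt$-exact, and
\[
(\sigma_0+s\sigma_1)^n=s^m\,\Om^n\qquad(s\in\bR).
\]
\end{theorem}
\begin{proof}
Start with any Euler vector $U$. For $X\in K+\bR U$ write $\nu\circ A_X=\ve_X\nu$. Since $\nu$ is closed, \eqref{eq:AA} gives
\begin{equation}\label{eq:mult}
\nu\circ A_{A_YX}=\ve_X\ve_Y\,\nu\qquad(X,Y\in K+\bR U).
\end{equation}
By \eqref{eq:L}, $\Om_{[X,Y]}=\cL_X\Om_Y-\cL_Y\Om_X=\Om_{A_XY}-\Om_{A_YX}$. So the bracket of any two elements of $K+\bR U$ lies in $K$.

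Let $\cK=\{\Om_Y\mid Y\in K\}$. By \eqref{eq:L} and \eqref{eq:mult}, this space is invariant under $\cL_U$, and
\[
\cL_U(\cL_U+\ve)\Om=\Om_{A_UU-\ve U}\in\cK .
\]
Let $\Om'$ be the component of $\Om$ in the generalized kernel of $\cL_U(\cL_U+\ve)$. Then $\Om-\Om'$ is a polynomial in $\cL_U$ applied to $\cL_U(\cL_U+\ve)\Om$. Hence $\Om'\in\Om+\cK$.

For $X,Y\in K$ we have
\[
\cL_X(\Om+\Om_Y)=-\Om_{(1+A_Y)X}.
\]
The operator $A_Y$ preserves $K$ by \eqref{eq:mult} and is nilpotent by Lemma \ref{lem:spec}(1), so $1+A_Y$ is an automorphism of the vector space $K$. Consequently the connected Lie group generated by the $\exp\cL_X$, $X\in K$, preserves the affine space $\Om+\cK$, and all its orbits there are open. It therefore acts transitively, and $\Om'=T\Om$ for some $T$ in this group. We have $T^{-1}\cL_UT=\cL_{U'}$, where $U'$ is the image of $U$ under a product of operators $\exp\ad_X$ with $X\in K$. Thus $U'-U\in K\cap\ker\nu$, and $U'$ is an Euler vector. By construction a power of $\cL_{U'}(\cL_{U'}+\ve)$ annihilates $\Om$. Replacing $U$ by $U'$ we get the decomposition.

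Each $\sigma_j$ is a polynomial in $\cL_U$ applied to $\Om$, so it is $d_\vt$-closed. For $\sigma_1$ the polynomial can be taken without constant term, so $\sigma_1$ is exact. Finally, $\sigma_0^{n-j}\wedge\sigma_1^j$ lies in the generalized eigenspace of $\ad_U^*$ for the eigenvalue $j-nt$. On top-degree forms $\ad_U^*$ is multiplication by $\tau(U)=m-nt$. So this product vanishes for $j\neq m$.
\end{proof}

\begin{corollary}\label{cor:split}
Let $m\geq1$ and let $U$ be as in Theorem \ref{thm:weights}. Assume that no two complex eigenvalues of $\ad_U$ differ by $1$. Then, as a vector space, $\fg$ is the orthogonal direct sum of an exact lcs subalgebra $\fg_1$ of dimension $2m$ and a nilpotent symplectic subalgebra $\fg_0\subset\ker\vt$.
\end{corollary}
\begin{proof}
Put $\fg_1=\ker\sigma_0$ and $\fg_0=\ker\sigma_1$. Kernels of $d_\vt$-closed forms are subalgebras, and $\fg_0\cap\fg_1=0$. Let $E_\lambda\subset\fg\otimes\bC$ be the generalized eigenspaces of $\ad_U$. The form $\sigma_j$ can pair $E_\lambda$ only with $E_{j-t-\lambda}$. By assumption one of these two spaces is zero, so each $E_\lambda$ lies in $\fg_0\otimes\bC$ or in $\fg_1\otimes\bC$. Hence $\fg=\fg_1\oplus\fg_0$, the sum is orthogonal, and $\Om$ restricts to $\sigma_j$ on $\fg_j$. The formula of Theorem \ref{thm:weights} gives $\dim\fg_1=2m$.

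Since $R\in E_{1-t}$, we have $E_{-t}=0$, and so $E_0\subset\fg_1\otimes\bC$. Thus $\ad_U$ is an invertible derivation of $\fg_0$. It follows that $\fg_0\subset[\fg,\fg]\subset\ker\vt$. A real Lie algebra with an invertible derivation is nilpotent \cite{Jacobson}.
\end{proof}

\begin{example}\label{ex:d4}
The assumption on the eigenvalues cannot be dropped. Take $\mathfrak d_4$, with $de^1=e^{14}$, $de^2=-e^{24}$, $de^3=-e^{12}$ and $de^4=0$, and the structure $\Om=e^{12}-e^{34}+e^{24}$, $\vt=e^4$ from \cite{ABP}. Here $V=-e_3$, $U=e_4$, $m=2$, $\sigma_1=e^{12}-e^{34}$ and $\sigma_0=e^{24}$. The exact $2$-forms are spanned by $\sigma_1$ and $e^{14}$, so $\Om$ is not exact. A splitting would therefore need a $2$-dimensional symplectic subalgebra of $\ker\vt\cong\heis_3$. But every $2$-dimensional subalgebra of $\ker\vt$ contains $V$, and so it is isotropic.
\end{example}

\section{Reduction and irreducible lcs Lie algebras}\label{sec:red}

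In this section $(\fg,\Om,\vt)$ is arbitrary. An ideal is \emph{reducing} if it is isotropic and contained in $\ker\vt$. The lcs Lie algebra is \emph{irreducible} if $0$ is its only reducing ideal. For $\vt=0$ these notions, and the results which correspond to Theorems \ref{thm:base} and \ref{thm:irr}, are due to Baues and Cort\'es \cite{BC}.

Let $\fa\subset\ker\vt$ be an ideal. Evaluating $d\Om=\vt\wedge\Om$ on $\fa^\perp\times\fa^\perp\times\fa$ shows that $\fa^\perp$ is a subalgebra. Evaluating it on $X\in\fg$ and $x,y\in\fa$ gives
\begin{equation}\label{eq:ideal}
\Om([X,x],y)+\Om(x,[X,y])+\vt(X)\Om(x,y)=\Om(X,[x,y]).
\end{equation}
In particular a reducing ideal $\fj$ is abelian. The forms $\Om$ and $\vt$ induce an lcs structure $(\bar\Om,\bar\vt)$ on $\bar\fg=\fj^\perp/\fj$, the \emph{reduction} of $\fg$ by $\fj$. The case $\bar\fg=0$ is that of the cotangent extensions of \cite{ABP}.

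\begin{lemma}\label{lem:mu}
The form $\bar\mu$ of the reduction satisfies $\bar\mu(X+\fj)=\mu(X)$ for all $X\in\fj^\perp$.
\end{lemma}
\begin{proof}
Both $\imath_X\Om$ and $\vt$ vanish on the ideal $\fj$, so $\fj$ lies in the kernel of $\Om_X=-d_\vt\imath_X\Om$. Thus $A_X\fj=0$, and by self-adjointness $A_X\fg\subset\fj^\perp$. On $\fj^\perp/\fj$ the operator $A_X$ induces the corresponding operator of $\bar\fg$. The two operators therefore have the same trace, and we apply \eqref{eq:A}.
\end{proof}

\begin{theorem}\label{thm:base}
Every lcs Lie algebra becomes irreducible after finitely many reductions. The result, called its \emph{base}, is unique up to isomorphism.
\end{theorem}
\begin{proof}
Existence is clear. Let $\fj_1,\fj_2$ be non-zero reducing ideals, and put $\fc=\fj_1^\perp\cap\fj_2^\perp$. The image of $\fj_2\cap\fj_1^\perp$ in $\fj_1^\perp/\fj_1$ is a reducing ideal, whose orthogonal is
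\[
\bigl(\fj_1^\perp\cap(\fj_2^\perp+\fj_1)\bigr)/\fj_1=(\fc+\fj_1)/\fj_1.
\]
So $\fc$ maps onto the second reduction, compatibly with brackets and forms, and the kernel must be $\fc\cap\fc^\perp$. The result $\fc/(\fc\cap\fc^\perp)$ is symmetric in $\fj_1$ and $\fj_2$. Hence the reductions by $\fj_1$ and by $\fj_2$ have a common reduction. By induction on the dimension they have the same base.
\end{proof}

Let $(\fb,\Om_\fb,\vt)$ be an lcs Lie algebra and let $\rho\colon\fb\to\mathfrak{sp}(W,\Om_W)$ be a symplectic representation. Let $\fb$ act on the abelian Lie algebra $W$ by $\rho-\frac12\vt$. Then $(\Om_\fb+\Om_W,\vt)$ is an lcs structure on $\fb\ltimes W$; this is Origlia's construction \cite{Origlia}.

\begin{theorem}\label{thm:irr}
The irreducible lcs Lie algebras with $\vt\neq0$ are exactly the products $\fb\ltimes W$ in which $W$ has no non-zero isotropic submodule and
\begin{itemize}
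\item either $\fb$ is $\mathfrak u_2$ or $\mathfrak{gl}_2(\bR)$;
\item or $\fb=\bR^2$ is abelian and its characteristic vector acts non-trivially on $W$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\fg$ be irreducible. The ideal $\fa=[\fg,\operatorname{rad}\fg]$ is nilpotent and lies in $\ker\vt$, and $\fg/\fa$ is reductive. Let $W$ be the center of $\fa$. By \eqref{eq:ideal}, $W\cap W^\perp$ is an ideal of $\fg$. It is reducing, hence zero. Therefore $\fa=W\oplus(\fa\cap W^\perp)$. The second summand is a nilpotent subalgebra whose center is central in $\fa$, so it is zero.

Thus $\fg=\fb\ltimes W$, where $\fb=W^\perp\cong\fg/\fa$ is a reductive lcs Lie algebra with non-zero Lee form. By \eqref{eq:ideal} the action on $W$ has the required form. If $\dim\fb=2$, then $\fb$ is abelian. The only reductive lcs Lie algebras of dimension at least $4$ with non-zero Lee form are $\mathfrak u_2$ and $\mathfrak{gl}_2(\bR)$ \cite[Corollary 3.2]{ABP}. An isotropic submodule of $W$ is a reducing ideal. So is $\bR V$, if $\fb=\bR^2$ and $V$ acts trivially on $W$. Hence the conditions are necessary.

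Conversely, assume them, and let $\fj$ be a reducing ideal. Then $[\fj,W]\subset\fj\cap W=0$. So the projection of $\fj$ to $\fb$ is injective, and its image is an abelian ideal of $\fb\cap\ker\vt$ which acts trivially on $W$. In the first case $\fb\cap\ker\vt$ is simple, and in the second it is $\bR V$. In both cases $\fj=0$.
\end{proof}

\section{Unimodular lcs Lie algebras}\label{sec:unimod}

In this section $\fg$ is unimodular, $n\geq2$ and $\vt\neq0$. Then $\nu=\mu=n\vt$, and the ideal $\fk$ is $\ker\vt$.

\begin{theorem}\label{thm:unimod}
The type satisfies $1\leq m\leq n$, and every such value occurs. Let $U$ be an Euler vector and let $\eta=-\imath_U\Om$. Then
\begin{equation}\label{eq:quant}
\vt(U)=\frac mn,\qquad [U,V]=\Bigl(1-\frac mn\Bigr)V,
\end{equation}
and $(\Om,\eta)$ restricts to a stable Hamiltonian structure on $\ker\vt$ with Reeb vector $\frac nmV$. Moreover:
\begin{enumerate}
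\item if $m<n$, then $\Om$ is not exact;
\item if $m=n$, then $\eta$ is a contact form on $\ker\vt$, and $(1-s)\Om+s\,d_\vt\eta$, $s\in[0,1]$, is a path of lcs structures with fixed $\vt$ and $V$ which ends at a structure of the first kind.
\end{enumerate}
\end{theorem}
\begin{proof}
Formula \eqref{eq:quant} restates the definitions of $U$ and $m$. The other assertions up to (1) follow from Proposition \ref{prop:euler}, Theorem \ref{thm:main} and Example \ref{ex:types}, and from the fact that exact structures have type $n$. If $m=n$, then $\eta$ is contact by Theorem \ref{thm:main}. The operator $1-s+sA_U$, which represents the form in (2), is then unipotent and fixes $V$. Finally, an exact structure on a unimodular Lie algebra is of the first kind \cite[Proposition 5.5]{BM}.
\end{proof}

\begin{theorem}\label{thm:nilp}
If $\fg$ is neither $\mathfrak u_2$ nor $\mathfrak{gl}_2(\bR)$, then its base has zero Lee form and $\ad_V$ is nilpotent.
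\end{theorem}
\begin{proof}
By Lemma \ref{lem:mu}, the relation $\mu=n\vt$ persists, with the same constant $n$, under reduction. On the other hand, on an algebra $\fb\ltimes W$ from Theorem \ref{thm:irr} we have $\tau=-\frac12(\dim W)\vt$, and so $\mu=\frac12(\dim\fb)\vt$. If the base had non-zero Lee form, we would get $\dim\fb=2n$ and $\fg=\fb$, which is excluded.

In particular $\fg$ has a reducing ideal $\fj\neq0$, and $V\in\fj^\perp$. If $V\in\fj$, then $\ad_V^2=0$. Otherwise $\bar\vt\neq0$, and the class $\bar V$ of $V$ is the characteristic vector of $\bar\fg$. Let $\bar m$ be the type of $\bar\fg$ and let $\bar U$ be an Euler vector. Since $\bar\mu=n\bar\vt$, we have
\[
[\bar U,\bar V]=\Bigl(1-\frac{\bar m}n\Bigr)\bar V,\qquad \bar m\leq\tfrac12\dim\bar\fg<n.
\]
The coefficient is non-zero, so $\bar V$ acts nilpotently on every finite-dimensional $\bar\fg$-module. The abelian ideal $\fj$ acts trivially on $\fj$, on $\fj^\perp/\fj$ and on $\fg/\fj^\perp$, so these three spaces are $\bar\fg$-modules. Hence $\ad_V$ is nilpotent.
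\end{proof}

\begin{remark}
Let $(\fh,\eta)$ be a unimodular contact Lie algebra of dimension at least $3$. On $\fh\oplus\bR$, with $\vt$ the second projection, the characteristic vector of $d_\vt\eta$ is the Reeb vector of $\eta$. So the Reeb vector is ad-nilpotent unless $\fh$ is $\mathfrak{su}_2$ or $\mathfrak{sl}_2(\bR)$. This was proved by Garrone \cite{Garrone}, by a different method and under a weaker unimodularity assumption.
\end{remark}

\section{Compact quotients}\label{sec:compact}

Let $G$ be a connected Lie group of dimension $2n\geq4$ with a left-invariant lcs structure, $\vt\neq0$, and let $\Gamma$ be a cocompact discrete subgroup. Then $\fg$ is unimodular, and left-invariant forms and vector fields descend to $M=\Gamma\backslash G$. Banyaga \cite{Banyaga} showed that compact lcs manifolds of the first kind are mapping tori of contact manifolds. Part (1) below is a counterpart for invariant structures of either kind.

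\begin{corollary}\label{cor:compact}
Let $m$ be the type of $(\fg,\Om,\vt)$.
\begin{enumerate}
\item The leaves of $\ker\vt$ in $M$ carry a stable Hamiltonian structure with Reeb field $\frac nmV$. If the periods of $\vt$ form a discrete group, then $M$ is the mapping torus of a diffeomorphism of a compact leaf which multiplies the Reeb field by a constant. This constant is $1$ if and only if $m=n$.
\item If $m=n$, the structure deforms to one of the first kind, with $\vt$ and $V$ fixed.
\item If $m<n$, then $\Om$ is not $d_\vt$-exact on $M$, and $V$ has no periodic orbit.
\end{enumerate}
\end{corollary}
\begin{proof}
If the period group is $p\bZ$, integration of $\vt$ gives a fibration $M\to\bR/p\bZ$ whose fibres are the leaves. The flow of $U$ at time $pn/m$ is a monodromy. So (1) and (2) follow from Theorem \ref{thm:unimod}.

Let $m<n$. Averaging the coefficients of a form against the bi-invariant volume, as in \cite{Belgun}, commutes with $d_\vt$ and fixes invariant forms. So $\Om$ is not exact on $M$, because it is not exact on $\fg$. With $c=1-\frac mn>0$, formula \eqref{eq:quant} gives
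\[
\exp(rV)\exp(sU)=\exp(sU)\exp(re^{-cs}V).
\]
If $x\in M$ has period $r$ under the flow of $V$, then $x\exp(sU)$ has period $re^{-cs}$. But a nowhere vanishing vector field on a compact manifold does not have arbitrarily small periods.
\end{proof}

We finish with examples for case (3). They are instances of the construction of \cite{Origlia}. For $m=1$ they should be compared with the almost abelian solvmanifolds of \cite{AO}, and the use of unit groups is in the spirit of \cite{OT}.

\begin{proposition}\label{prop:examples}
Let $q\geq1$. For every $m\geq1$ there is a compact solvmanifold of dimension $2(q+1)m$ with an invariant lcs structure of type $m$. If $m=r^2$ with $r\geq2$, there is also a compact quotient $\Gamma\backslash G$ of this dimension and type for which $\fg$ has Levi factor $\mathfrak{sl}_r(\bR)$.
\end{proposition}
\begin{proof}
Let $\bD$ be a division algebra of dimension $m$ over $\bQ$. Let $\fl=\bD\otimes\bR$, with the commutator bracket and with unit element $e$. Let $T(a)$ be the trace of left multiplication by $a$. The form $T(ab)$ is non-degenerate, and $\fl=\fl_0\oplus\bR e$ with $\fl_0=\ker T$.

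For $-q\leq j\leq q$, let $N_j$ be the $\fl_0$-module $\bD\otimes\bR$ (under left multiplication) if $q-j$ is even, and its dual if $q-j$ is odd. Let $e$ act on $N_j$ by $j/q$. Set
\[
\fg=\fl\ltimes\bigoplus_{j=-q}^qN_j .
\]
This Lie algebra is unimodular. Let $\vt$ vanish on $\fl_0$ and on all $N_j$, with $\vt(e)=1/q$. For $0\leq j<q$ the $\fl_0$-modules $N_j$ and $N_{-1-j}$ are dual, and their $e$-weights add up to $-\vt(e)$. Their pairings therefore define a $d_\vt$-closed $2$-form $\sigma_0$ with kernel $\fl\oplus N_q$. Let $\zeta\in\fg^*$ equal $T$ on $N_q$ and vanish on the other summands, and put $\sigma_1=d_\vt\zeta$. The only non-zero values of $\sigma_1$ are
\[
\sigma_1(a,x)=-T\bigl((a+\vt(a)e)x\bigr)\qquad(a\in\fl,\ x\in N_q),
\]
and this pairing is perfect. So $\Om=\sigma_0+\sigma_1$ is lcs. For $U=\frac q{q+1}e$ we have $\cL_U\sigma_0=0$ and $\cL_U\zeta=-\zeta$, whence $\Om_U=\sigma_1$. Thus $A_U$ is the projection onto $\fl\oplus N_q$ along the other summands. It follows that $U$ is an Euler vector and that the type is $m$.

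Let $L$ be the identity component of the group of elements of norm one in $\bD\otimes\bR$, and let $\cO$ be an order in $\bD$. By Hey's theorem, which for a field is Dirichlet's unit theorem, $\cO^\times\cap L$ is discrete and cocompact in $L$; see \cite{Kleinert}. Put $\lambda=\frac{3+\sqrt5}2$ and
\[
G=(L\times\bR)\ltimes\bigoplus_jN_j,
\]
where $s\in\bR$ acts on $N_j$ by $\lambda^{js}$. The Lie algebra of $G$ is $\fg$. The matrix $\operatorname{diag}(\lambda,\lambda^{-1})$ preserves a lattice $\Lambda\subset\bR^2$. Let $\cO_j\subset N_j$ be $\cO$ or its dual lattice. For $j\geq1$, the $L$-module $N_j\oplus N_{-j}$ is $N_j\otimes\bR^2$, and it contains the lattice $\cO_j\otimes\Lambda$. Hence
\[
\Gamma=\bigl((\cO^\times\cap L)\times\bZ\bigr)\ltimes\Bigl(\cO_0\oplus\bigoplus_{j=1}^q\cO_j\otimes\Lambda\Bigr)
\]
is a cocompact discrete subgroup of $G$. For the first claim take for $\bD$ a totally real field of degree $m$. For the second take a central division algebra with $\bD\otimes\bR\cong M_r(\bR)$.
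\end{proof}

\begin{remark}
By Example \ref{ex:types}, every pair $1\leq m\leq n$ is realized by a unimodular Lie algebra. By Proposition \ref{prop:examples}, it is realized by a compact solvmanifold whenever $m$ is a proper divisor of $n$. We do not know whether every pair is realized by a compact quotient.
\end{remark}

\end{document}
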